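\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title{\bf A short proof of the edge spectral extremal theorem\\ for odd wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge3$ and let $W_{2k+1}=K_1\vee C_{2k}$. For $m=\binom k2+kq+r$ with
$0\le r\le k-1$, let $S_{k,m}$ be the graph $K_k\vee qK_1$ together with, when
$r>0$, one more vertex having $r$ neighbors in the $K_k$. Chen, Gao and Li,
building on work of Fang, Zhai and Zhang, proved that for large $m$ this graph
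is the unique maximizer of the spectral radius among $W_{2k+1}$-free graphs with
$m$ edges. We give a short elementary proof that covers all values of $r$ at
once. It uses neither the Fang--Zhai--Zhang bound nor the edge-spectral
stability theorem, and it needs no dense cores or resolvent expansions. The only
extremal result quoted is that a $C_{2k}$-free graph of order $n$ has $o(n^2)$
edges.
\end{abstract}

\noindent\textbf{MSC(2020): }05C50, 05C35

\section{Introduction}

We consider finite simple graphs, and write $e(G)$ for the size of a graph $G$
and $\rho(G)$ for the largest eigenvalue of its adjacency matrix $A(G)$. A graph
is \emph{$F$-free} if it has no subgraph isomorphic to $F$.

Brualdi and Hoffman~\cite{BH} asked how large $\rho(G)$ can be when $e(G)=m$ is
given. The study of this question for $F$-free graphs starts from Nosal's bound
$\rho(G)\le\sqrt m$ for triangle-free graphs~\cite{Nosal} and Nikiforov's
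extension of it to all cliques~\cite{Nik}. Li, Liu and Zhang~\cite{LLZ} found
the asymptotic answer for every nonbipartite $F$, together with a stability
theorem. Exact answers for particular graphs $F$ can be found in
\cite{GLY,LZZ,ZLS} and in the survey~\cite{YZZ}.

Our subject is the odd wheel $W_{2k+1}=K_1\vee C_{2k}$, where $\vee$ denotes the
join. The following bound was conjectured by Yu, Li and Peng~\cite{YLP}.

\begin{theorem}[Fang--Zhai--Zhang~\cite{FZZ}]\label{thm:FZZ}
Let $k\ge3$ and let $m$ be sufficiently large. If $G$ is a $W_{2k+1}$-free graph
with $m$ edges and no isolated vertices, then
$\rho(G)^2-(k-1)\rho(G)\le m-\binom k2$, with equality exactly when
$G\cong K_k\vee qK_1$ for some $q$.
\end{theorem}

Write
\[
 m=\binom k2+kq+r,\qquad 0\le r\le k-1 .
\]
If $r=0$, let $S_{k,m}=K_k\vee qK_1$. If $r>0$, let $S_{k,m}$ have one further
vertex, whose neighbors are $r$ vertices of the $K_k$. Theorem~\ref{thm:FZZ}
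identifies $S_{k,m}$ as the extremal graph when $r=0$, and Yu, Zhang and
Zhang~\cite{YZZ} conjectured that it remains extremal when $r>0$. This is false
for $k=2$; see~\cite{FZZ,GGL}. For $k\ge3$ it was proved by Chen, Gao and Li.

\begin{theorem}[Chen--Gao--Li~\cite{CGL}]\label{thm:main}
Let $k\ge3$ and let $m$ be sufficiently large in terms of $k$. Every
$W_{2k+1}$-free graph $G$ with $m$ edges and no isolated vertices satisfies
$\rho(G)\le\rho(S_{k,m})$, with equality exactly when $G\cong S_{k,m}$.
\end{theorem}

The theorem is stated in~\cite{CGL} for connected graphs; we shall not need that
assumption. The proof there, the only one we know of, relies on
Theorem~\ref{thm:FZZ}, on further lemmas of~\cite{FZZ}, and on the stability
theorem of~\cite{LLZ}, which in turn rests on the removal lemma. It passes to a
variant of the dense core of Fang, Lin and Zhai~\cite{FLZ}, estimates the Perron
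vector along a stability partition, reduces to a bounded graph with twin classes
attached, and compares asymptotic expansions of spectral radii.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of
these steps. Theorem~\ref{thm:FZZ} comes out of the same argument.\vspace{2mm}

\noindent{\bf Our approach.}\ \ We work with a Perron vector $\bx$ of the given
graph, and never modify the graph. There are three steps.

First, we show that $\bx$ is concentrated. Otherwise we weight each vertex by
$x_v^2$ and take a maximum cut. The inner edges at atypical vertices weigh no
more than the missing cross pairs, so they can be ignored. The other inner edges
form a graph of bounded degree, which contributes too little to $\rho(G)^2-m$.

Second, we show that a concentrated $\bx$ has a gap: every coordinate is either
small or close to the maximum. Moreover, the set $L$ of vertices with large
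coordinates induces a graph of maximum degree at most $k-1$.

Third, we add up the eigenvalue equations over $L$. This gives an exact formula
for $m-\rho(G)^2+(k-1)\rho(G)$, from which the extremal graph is read off.

Several ingredients are borrowed. The weights $x_v^2$ are
Nikiforov's~\cite{Nik}, and the first paragraph of the proof of
Lemma~\ref{lem:cut} is a weighted form of Erd\H{o}s's degree majorization
argument, as used by F\"uredi~\cite{Fur}. A case distinction on the largest
Perron coordinate appears in~\cite{LLZ}, and ours takes the place of the
balanced and split cases of~\cite{CGL,FZZ}. The wheel in Lemma~\ref{lem:degree}
is a variant of the one built in the balanced case there. Separating large from
small coordinates, and applying the eigenvalue equation twice at a largest one,
are standard; see~\cite{CDT,FZZ,ZLS}. The modular inequality used at the very
end is due to Chen, Gao and Li~\cite{CGL}.\vspace{2mm}

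\noindent{\bf Organization.}\ \ Section~\ref{s2} contains notation and three
short lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{s3}, and
Section~\ref{s4} records some consequences of the proof.

\section{Preliminaries}\label{s2}

Let $G=(V,E)$ be a graph and let $X,Y\subseteq V$ be disjoint. We denote by
$E(X)$ the set of edges inside $X$ and by $E(X,Y)$ the set of edges between $X$
and $Y$. Put $e(X)=|E(X)|$, $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$, and let
$\Delta(G)$ be the maximum degree. For a vector $\by\in\mathbb R^V$ we write
$y(X)=\sum_{v\in X}y_v$, and $\|\by\|$ is the Euclidean norm. A \emph{Perron
vector} of $G$ is a nonzero nonnegative vector $\bx$ such that
\[
 \rho(G)\,x_v=x(N(v))\qquad\text{for all }v\in V.
\]
Every graph has one, by the Perron--Frobenius theorem.

\begin{lemma}\label{lem:wheel}
If $u_1,\dots,u_k$ are distinct neighbors of a vertex $u$ in a $W_{2k+1}$-free
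graph, then $u,u_1,\dots,u_k$ have fewer than $k$ common neighbors.
\end{lemma}

\begin{proof}
Distinct common neighbors $v_1,\dots,v_k$ would give the $2k$-cycle
$u_1v_1\cdots u_kv_ku_1$ in $N(u)$.
\end{proof}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, for fixed $k$ a
$K_{k,k}$-free graph of order $n$ has $o(n^2)$ edges. The same therefore holds
for $C_{2k}$-free graphs, and we need this with vertex weights.

\begin{lemma}\label{lem:sparse}
For every $\varepsilon>0$ there is $c=c(k,\varepsilon)$ such that every
$C_{2k}$-free graph $J$ with vertex weights $\pi_v\in[0,1]$ satisfies
$\sum_{uv\in E(J)}\pi_u\pi_v\le\varepsilon\bigl(\sum_v\pi_v\bigr)^2+c$.
\end{lemma}

\begin{proof}
Choose $c$ so that, for all $n\ge0$, a $C_{2k}$-free graph of order $n$ has at
most $\varepsilon n(n-1)+c$ edges. Put each vertex $v$ into a random set $X$
independently with probability $\pi_v$, and take expectations in
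$e(X)\le\varepsilon|X|(|X|-1)+c$.
\end{proof}

For an integer $n$ with residue $i\in\{0,\dots,k-1\}$ modulo $k$, put
$\psi(n)=i(k-i)$. The next lemma is the modular inequality of~\cite{CGL}, whose
proof we recall.

\begin{lemma}\label{lem:mod}
For all integers $n_1,\dots,n_s$ we have
$\psi(n_1+\dots+n_s)\le\psi(n_1)+\dots+\psi(n_s)$. The inequality is strict if
at least two of the $n_i$ are not divisible by $k$.
\end{lemma}

\begin{proof}
Multiples of $k$ may be discarded. For $1\le i,j\le k-1$, the number
$\psi(i)+\psi(j)-\psi(i+j)$ equals $2ij$ if $i+j\le k$ and $2(k-i)(k-j)$
otherwise, so it is positive. Now use induction on $s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s3}

\subsection{The candidate and the defect}

\begin{proposition}\label{prop:candidate}
The graph $S_{k,m}$ is $W_{2k+1}$-free, and $\rho(S_{k,m})\ge\lambda$, where
$\lambda\ge k-1$ is defined by
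\[
 \lambda^2-(k-1)\lambda=kq+\frac{r^2}{k}=m-\binom k2-\frac{r(k-r)}k .
\]
\end{proposition}

\begin{proof}
The $k$ vertices of the $K_k$ cover all edges of $S_{k,m}$, whereas $k+1$
vertices are needed to cover the edges of $W_{2k+1}$. This proves the first
claim. For the second, let $y_v=\lambda$ on the $K_k$, and let $y_v$ be the
degree of $v$ elsewhere. With $\sigma=k^2q+r^2=k\lambda^2-k(k-1)\lambda$ we get
\[
 \by^{\mathsf T}A(S_{k,m})\by=k(k-1)\lambda^2+2\lambda\sigma
 =\lambda(k\lambda^2+\sigma)=\lambda\|\by\|^2 .\qedhere
\]
\end{proof}

From now on $k\ge3$ is fixed, $m$ is large, and $G=(V,E)$ is a $W_{2k+1}$-free
graph with $m$ edges, no isolated vertices, and
$\rho:=\rho(G)\ge\rho(S_{k,m})$. We must show that $G\cong S_{k,m}$. Since
$\rho\ge\lambda\ge k-1$, the \emph{defect} $D$ of $G$ satisfies
\begin{equation}\label{eq:D}
 D:=m-\rho^2+(k-1)\rho\le\binom k2+\frac{r(k-r)}k<k^2 .
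\end{equation}
In particular $\rho\to\infty$ as $m\to\infty$, and $\rho^2\ge m$ for large $m$.
All $o(\cdot)$ terms refer to $m\to\infty$ and are uniform in $G$. Let $\bx$ be
a Perron vector of $G$, and set
\[
 \delta=\frac1{2k^2},\qquad \Gamma=\frac{2}{\delta^{3}} .
\]

\subsection{Concentration of the Perron vector}\label{s32}

\begin{proposition}\label{prop:conc}
We have $\|\bx\|^2<\delta^3\rho\,\max_vx_v^2$.
\end{proposition}

Throughout this subsection we suppose that the proposition fails. Scale $\bx$ so
that $\|\bx\|^2=2\rho$, and call $w_v=x_v^2$ the \emph{weight} of $v$. Then
\[
 w(V)=2\rho,\qquad w_v\le\Gamma\ \text{ for all }v,\qquad
 \sum_{uv\in E}x_ux_v=\rho^2 .
\]
For a set $F$ of pairs of vertices put $\mu(F)=\sum_{uv\in F}w_uw_v$. Given
$F\subseteq E$, bound $2x_ux_v$ by $w_u+w_v$ on $F$ and by $1+w_uw_v$ on
$E\setminus F$. This gives
\begin{equation}\label{eq:amgm}
 2\rho^2\le m+\mu(E\setminus F)+\sum_{uv\in F}(w_u+w_v-1).
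\end{equation}
Taking $F=\varnothing$ shows that $\mu(E)\ge\rho^2$.

Let $\tau=\max_u\mu(E(N(u)))$ and $\theta=\sqrt{3\tau}$. Every neighborhood
induces a $C_{2k}$-free graph, so Lemma~\ref{lem:sparse} with
$\pi_v=w_v/\Gamma$ gives $\tau\le4\varepsilon\rho^2+\Gamma^2c(k,\varepsilon)$
for every $\varepsilon>0$. Hence $\theta=o(\rho)$.

Choose a partition $V=A\cup B$ that minimizes $\mu(I)$, where
$I=E(A)\cup E(B)$. Let $M$ be the set of nonadjacent pairs with one vertex in
each part. Then
\begin{equation}\label{eq:cut}
 \mu(E)=w(A)w(B)-\mu(M)+\mu(I),\qquad w(A)w(B)=\rho^2-(w(A)-\rho)^2 .
\end{equation}

\begin{lemma}\label{lem:cut}
Both $w(A)$ and $w(B)$ lie in $[\rho-\theta,\rho+\theta]$, and the neighbors of
any vertex in its own part have total weight at most $\theta$.
\end{lemma}

\begin{proof}
Let $Y$ be a neighborhood $N(z)$ of largest weight, and let $X=V\setminus Y$.
Then
\[
 2\mu(E(X))+\mu(E(X,Y))=\sum_{u\in X}w_u\,w(N(u))\le w(X)w(Y)\le\rho^2\le\mu(E).
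\]
So $\mu(E(X))\le\mu(E(Y))\le\tau$, and the choice of $A,B$ gives
$\mu(I)\le2\tau$.

Now \eqref{eq:cut} and $\mu(E)\ge\rho^2$ yield
$\mu(M)+(w(A)-\rho)^2\le2\tau$, which proves the first assertion. For the
second, let $u\in A$, say. We have $w(N_A(u))\le w(N_B(u))$, because moving $u$
to $B$ does not decrease $\mu(I)$. (If $w_u=0$, both sides vanish by the
eigenvalue equation.) Each pair between $N_A(u)$ and $N_B(u)$ lies in $E(N(u))$
or in $M$. Therefore
\[
 w(N_A(u))^2\le w(N_A(u))\,w(N_B(u))\le\tau+\mu(M)\le\theta^2 .\qedhere
\]
\end{proof}

Call a vertex \emph{good} if its nonneighbors in the opposite part have total
weight at most $2\theta$, and \emph{bad} otherwise. Let $H$ be the graph on $V$
formed by the edges of $I$ with two good ends.

\begin{lemma}\label{lem:H}
We have $\rho^2-m\le\bigl(1-\frac1{2\Gamma}\bigr)\sum_{u\in V}d_H(u)w_u$.
\end{lemma}

\begin{proof}
Let $\beta$ be the total weight of the bad vertices. By Lemma~\ref{lem:cut},
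$\mu(I\setminus E(H))\le\theta\beta$. Counting the pairs of $M$ from their bad
ends gives $2\theta\beta\le2\mu(M)$. Thus $\mu(I\setminus E(H))\le\mu(M)$, and
\eqref{eq:cut} shows that $\mu(E\setminus E(H))\le\rho^2$. By \eqref{eq:amgm}
with $F=E(H)$, and since $w_u+w_v\le2\Gamma$,
\[
 \rho^2-m\le\sum_{uv\in E(H)}(w_u+w_v-1)
 \le\Bigl(1-\frac1{2\Gamma}\Bigr)\sum_{uv\in E(H)}(w_u+w_v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:degree}
We have $\sum_{u\in V}d_H(u)w_u\le(k-1)\rho+o(\rho)$.
\end{lemma}

\begin{proof}
The common neighbors of any $k+1$ good vertices in one part have total weight at
least $\rho-\theta-2(k+1)\theta\ge k\Gamma$, so there are at least $k$ of them.
Hence $\Delta(H)\le k-1$ by Lemma~\ref{lem:wheel}. Also, a good vertex $u$
satisfies
$\rho x_u=x(N(u))\ge w(N(u))/\sqrt\Gamma\ge(\rho-3\theta)/\sqrt\Gamma$, and so
\begin{equation}\label{eq:good}
 w_u\ge\frac1{2\Gamma}\qquad\text{for every good vertex }u.
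\end{equation}

Put $t=k(4k\Gamma\theta+k^2)=o(\rho)$. Let $a$ be the least nonnegative integer
such that at most $t$ vertices of $A$ have $H$-degree greater than $a$, and
define $b$ in the same way for $B$. Then $a,b\le k-1$ and
\[
 \sum_{u\in V}d_H(u)w_u\le(a+b)(\rho+\theta)+2tk\Gamma .
\]
So it suffices to prove $a+b\le k-1$. Suppose that $a+b\ge k$ and, by symmetry,
that $a\ge b$. Then $b\ge1$. By the minimality of $a$ and $b$, some $u\in A$ has
distinct $H$-neighbors $u_1,\dots,u_a$, and more than $t$ vertices $v\in B$ have
$d_H(v)\ge b$.

Let $Z$ be the set of good vertices of $B$ that are nonadjacent to at least one
of $u,u_1,\dots,u_a$. Then $w(Z)\le2k\theta$, so $|Z|\le4k\Gamma\theta$ by
\eqref{eq:good}. Choose greedily $a$ vertices $v\in B$ with $d_H(v)\ge b$ whose
closed neighborhoods $N_H[v]$ are disjoint from each other and from $Z$. This is
possible because at each step at most $|Z|+k^2\le t/k$ vertices must be avoided,
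and each of them rules out at most $k$ choices of $v$.

Each chosen set $N_H[v]$ consists of common neighbors of $u,u_1,\dots,u_a$. It
contains a path on $\ell$ vertices, where $\ell=2$ if $b=1$ and $\ell=3$ if
$b\ge2$. If $b=1$, then $a=k-1$ and $a(\ell+1)=3(k-1)\ge2k$. If $b\ge2$, then
$a(\ell+1)=4a\ge2(a+b)\ge2k$. In both cases $a\le2k-a\le a\ell$, so we can
shorten these paths to nonempty paths $P_1,\dots,P_a$ with $2k-a$ vertices in
total. Now $u_1P_1u_2P_2\cdots u_aP_au_1$ is a $2k$-cycle in $N(u)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Lemmas~\ref{lem:H} and~\ref{lem:degree} give
$D\ge\frac{k-1}{2\Gamma}\rho-o(\rho)$, which contradicts \eqref{eq:D} for large
$m$.
\end{proof}

\subsection{A gap in the Perron coordinates}

Now rescale $\bx$ so that its largest coordinate is $x_{u^*}=1$, and put
\[
 U=N(u^*),\qquad L=\{v\in V:x_v>\delta\},\qquad R=V\setminus L .
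\]
Then $x(U)=\rho$. By Proposition~\ref{prop:conc},
$x(L)\le\|\bx\|^2/\delta\le\delta^2\rho$, and therefore
\begin{equation}\label{eq:L}
 x(L)\le\delta\rho x_u\qquad\text{for every }u\in L .
\end{equation}

\begin{lemma}\label{lem:gap}
We have $\Delta(G[L])\le k-1$, and $x_u\ge1-3\delta$ for every $u\in L$.
\end{lemma}

\begin{proof}
Let $L_0=\{u\in L:x(U\setminus N(u))\le3\delta\rho\}$ and $L_1=L\setminus L_0$.
The coordinates of the common neighbors of any $k+1$ vertices of $L_0$ add up to
at least $\rho-3(k+1)\delta\rho\ge\rho/3\ge k$, so there are at least $k$ such
neighbors. Hence $\Delta(G[L_0])\le k-1$ by Lemma~\ref{lem:wheel}. Moreover
$\rho x_u\ge x(N_U(u))\ge(1-3\delta)\rho$ for $u\in L_0$. It remains to show
that $L_1=\varnothing$.

We have $m\ge\sum_{u\in L}d_R(u)+e(R)$ and
\[
 \rho^2=\rho\,x(U\cap L)+\sum_{v\in U\cap R}x(N(v))
 \le\rho\,x(U\cap L)+\sum_{u\in L}x_ud_{U\cap R}(u)+2\delta\,e(R).
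\]
Since $u^*\in L_0$, we also have $x(U\cap L_0)\le k-1$. It follows that
\begin{equation}\label{eq:charge}
 \rho^2-m\le(k-1)\rho+\rho\,x(L_1)-\sum_{u\in L}g(u),
\end{equation}
where $g(u)=d_R(u)-x_ud_{U\cap R}(u)$. Writing $\mathbf 1_U$ for the indicator
function of $U$, we see that $g(u)$ is the sum of the nonnegative terms
$1-x_u\mathbf 1_U(v)$ over $v\in N_R(u)$. Now $x_v\le\delta$ on $R$, and
$x(N_R(u))\ge\rho x_u-x(L)\ge(1-\delta)\rho x_u$ by \eqref{eq:L}. Hence
\begin{align*}
 \delta g(u)&\ge\sum_{v\in N_R(u)}x_v\bigl(1-x_u\mathbf 1_U(v)\bigr)\\
 &\ge(1-\delta)\rho x_u-x_u\,x(N_U(u))
 =x_u\bigl(x(U\setminus N(u))-\delta\rho\bigr).
\end{align*}
Thus $g(u)\ge2\rho x_u$ on $L_1$, while $g(u)\ge0$ on $L_0$. So
\eqref{eq:charge} gives $\rho\,x(L_1)\le D<k^2$. For large $m$ this means
$x(L_1)<\delta$, that is, $L_1=\varnothing$.
\end{proof}

\subsection{The exact count}

Put $p=|L|$.

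\begin{lemma}\label{lem:count}
The graph $G[L]$ is $(k-1)$-regular, and
\begin{equation}\label{eq:count}
 D\ge\frac{p(k-1)}2+(1-3\delta)
 \Bigl(e(R)+\frac1p\sum_{v\in R}d_L(v)\bigl(p-d_L(v)\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue equations on $L$ add up to $\rho\,x(L)=\sum_{v\in V}d_L(v)x_v$.
Multiplying by $\rho$ and using the eigenvalue equations on $R$, we obtain
\[
 \rho^2x(L)=\rho\sum_{u\in L}d_L(u)x_u
 +\sum_{v\in R}d_L(v)\bigl(x(L)-x(L\setminus N(v))+x(N_R(v))\bigr).
\]
As $m=e(L)+e(R)+\sum_{v\in R}d_L(v)$, this can be rewritten as
\begin{align*}
 D={}&e(L)+\sum_{u\in L}\bigl(k-1-d_L(u)\bigr)\frac{\rho x_u}{x(L)}\\
 &+\sum_{v\in R}d_L(v)\frac{x(L\setminus N(v))}{x(L)}
 +\Bigl(e(R)-\sum_{v\in R}d_L(v)\frac{x(N_R(v))}{x(L)}\Bigr).
\end{align*}
By Lemma~\ref{lem:gap}, all coordinates on $L$ lie in $[1-3\delta,1]$. Hence
\[
 \frac{x(L\setminus N(v))}{x(L)}\ge(1-3\delta)\frac{p-d_L(v)}p,\qquad
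 \sum_{v\in R}d_L(v)\frac{x(N_R(v))}{x(L)}
 \le\frac{2\delta\,e(R)}{1-3\delta}\le3\delta\,e(R).
\]
Together with $\Delta(G[L])\le k-1$, this shows that all four terms in the
formula for $D$ are nonnegative. By \eqref{eq:L},
$\rho x_u/x(L)\ge1/\delta>D$ for every $u\in L$, which forces $d_L(u)=k-1$. So
$e(L)=p(k-1)/2$, and \eqref{eq:count} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Since $G[L]$ is $(k-1)$-regular, $p\ge k$. By \eqref{eq:count} and \eqref{eq:D},
and since $k\ge3$,
\[
 \frac{p(k-1)}2\le D\le\binom k2+\frac k4<\frac{(k+1)(k-1)}2 .
\]
Hence $p=k$ and $G[L]\cong K_k$. Consider the integer
\[
 Q=k\,e(R)+\sum_{v\in R}\psi(d_L(v)).
\]
The same two inequalities give $(1-3\delta)Q\le r(k-r)$. Because
$3\delta\bigl(r(k-r)+1\bigr)\le\frac38+\frac3{2k^2}<1$, this is impossible for
$Q\ge r(k-r)+1$. So $Q\le r(k-r)$.

On the other hand, $e(R)+\sum_{v\in R}d_L(v)=m-\binom k2\equiv r\pmod k$. Write
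$e(R)$ as a sum of ones and apply Lemma~\ref{lem:mod}:
\[
 r(k-r)=\psi(r)\le(k-1)e(R)+\sum_{v\in R}\psi(d_L(v))=Q-e(R)\le r(k-r)-e(R).
\]
Thus $e(R)=0$ and equality holds throughout. By Lemma~\ref{lem:mod}, at most one
vertex $v\in R$ has $0<d_L(v)<k$. As $G$ has no isolated vertices, every other
vertex of $R$ is adjacent to all of $L$. Since $G$ has $m$ edges,
$G\cong S_{k,m}$. Together with Proposition~\ref{prop:candidate}, this proves
the theorem.
\end{proof}

\section{Concluding remarks}\label{s4}

The assumption $\rho(G)\ge\rho(S_{k,m})$ entered only through \eqref{eq:D}. The
argument therefore applies to every $G$ with $D\le\binom k2$, and for such a
graph \eqref{eq:count} forces $D=\binom k2$, $p=k$ and $Q=0$, that is,
$G\cong K_k\vee qK_1$. This graph does have $D\le\binom k2$, by
Proposition~\ref{prop:candidate}. So Theorem~\ref{thm:FZZ} has been reproved as
well.

The proof also shows that the threshold for $m$ can be taken polynomial in $k$.
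Each time we assumed $m$ to be large, we needed only an inequality of the form
$\rho\ge k^{O(1)}$ or, in Subsection~\ref{s32}, $\rho\ge k^{O(1)}(\theta+1)$.
Bondy and Simonovits~\cite{BS} proved that a $C_{2k}$-free graph of order $n$
has at most $100kn^{1+1/k}\le100kn^{4/3}$ edges. Using this bound in the proof
of Lemma~\ref{lem:sparse}, together with
$\mathbb E|X|^{4/3}\le(\mathbb E|X|^2)^{2/3}$, gives
$\tau\le100k\Gamma^2(2\rho^2)^{2/3}$. Hence $\theta\le k^{O(1)}\rho^{2/3}$, and
all the required inequalities hold once $m\ge k^{O(1)}$.

Finally, the step $3(k-1)\ge2k$ in Lemma~\ref{lem:degree} fails for $k=2$, where
$a=b=1$ is possible. This corresponds to complete bipartite graphs with a
matching inside each part, which are the source of the different extremal graphs
for $W_5$ found in~\cite{FZZ,GGL}.

\end{document}
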